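\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}

\title{A short construction of uniquely transitive\\ $\aleph_1$-free abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G\"obel and Shelah proved that for every $\lambda=\mu^+$ with $\mu^{\aleph_0}=\mu$ there is an $\aleph_1$-free abelian group of cardinality $\lambda$ whose automorphism group acts sharply transitively on its pure elements. We give a short, self-contained proof, valid for every infinite $\lambda=\lambda^{\aleph_0}$. The group is an intersection of valuation rings in a rational function field. The proof needs no stationary sets, no step lemma, and no transfinite chain of groups or rings.
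\end{abstract}

\section{Introduction}

A nonzero element $g$ of a torsion-free abelian group $G$ is \emph{pure} if $g\notin nG$ for all integers $n\ge2$. A torsion-free abelian group $G\not\cong0,\Z$ is \emph{uniquely transitive}, or a \emph{UT-group}, if every element is a multiple of a pure element and, for any two pure elements $g,h$, exactly one automorphism maps $g$ to $h$. An abelian group is \emph{$\aleph_1$-free} if its countable subgroups are free. The following theorem answered a question of Dror Farjoun.

\begin{theorem}[G\"obel and Shelah {\cite[Theorem 1.1]{GS}}]\label{A}
If $\mu=\mu^{\aleph_0}$ is an infinite cardinal, then there is an $\aleph_1$-free abelian UT-group of cardinality $\mu^+$.
\end{theorem}

We prove it in the following stronger form.

\begin{theorem}\label{B}
Let $\lambda=\lambda^{\aleph_0}$ be an infinite cardinal. There is an integral domain $R$ of characteristic $0$ and cardinality $\lambda$ such that:
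\begin{enumerate}
\item[(a)] every nonzero element of $R$ is a positive integer times a unit, and the pure elements of the additive group $R^+$ are exactly the units;
\item[(b)] $R^+$ is $\aleph_1$-free;
\item[(c)] every endomorphism of $R^+$ is multiplication by an element of $R$.
\end{enumerate}
\end{theorem}

\begin{proof}[Theorem \ref{B} implies Theorem \ref{A}]
Let $g,h\in R^+$ be pure. By (a), multiplication by $h/g$ is an automorphism sending $g$ to $h$. By (c), no other endomorphism sends $g$ to $h$. So $R^+$ is an $\aleph_1$-free UT-group. We may take $\lambda=\mu^+$: countable sequences in $\mu^+$ are bounded, so $(\mu^+)^{\aleph_0}=\mu^+\cdot\mu^{\aleph_0}=\mu^+$.
\end{proof}

\paragraph{Previous proofs.}
G\"obel and Shelah \cite{GS} adjoin partial automorphisms and enlarge them by pushouts. They interleave this with a transfinite construction that removes unwanted endomorphisms by means of the Strong Black Box and a step lemma.

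The simplest earlier approach I know is that of Herden \cite{H} and G\"obel and Herden \cite{GH1,GH2,GH3}; see also \cite{GT}. They work with modules over principal ideal domains, and the reduction to a ring with properties (a) and (c) is theirs. For ranks at most $2^{\aleph_0}$ they have an elementary construction of uniquely transitive modules \cite{GH1}. For the larger cardinals in Theorem~\ref{A}, they build the ring by transfinitely many extensions and localizations, guided in ZFC by a Black Box. (I describe these works from memory; the proof below uses no result from them.)

Rings with property (c) are called \emph{E-rings}. Arbitrarily large $\aleph_1$-free E-rings were constructed by Dugas, Mader and Vinsonhaler \cite{DMV}, also by a Black Box construction.

\paragraph{What is new.}
The contribution is the proof. In Black Box constructions one selects a carefully separated family of guesses for an endomorphism and treats them one after another. One must then show that freeness survives each step, and that later steps do not undo earlier ones. Here we use \emph{all} guesses at once. A rational function involves only finitely many variables, so only finitely many other guesses can interfere with a given one. A colouring with countably many colours removes this interference. As a result:
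\begin{itemize}
\item the ring is defined in one step, by formulas \eqref{K} and \eqref{R};
\item property (a) is immediate from the definition;
\item property (b) follows from one algebraic independence statement;
\item property (c) follows by applying one substitution to one equation.
\end{itemize}
The only transfinite argument is a short use of Zorn's lemma to find the colouring.

Our groups are indecomposable, as are those of \cite{GS}, because $R$ has no idempotents other than $0$ and $1$. They are different groups, however. In addition to Theorem~\ref{A}, G\"obel and Shelah show that the endomorphism rings of their examples are integral group rings of free groups, whereas ours are commutative.

\paragraph{Borrowed ideas.}
Letting a sequence record the values of a function on its own initial segments is Shelah's ``simple black box'' \cite[\S1]{Sh}. It appears here as the one-line recursion \eqref{guess}. Test elements $\alpha+\beta a$, with algebraically independent $p$-adic coefficients $\alpha,\beta$, go back to Corner \cite{C}. Series along the branches of a tree are standard; see \cite{CG,GSS}. Lemma~\ref{colour} is a variant of a theorem of de Bruijn and Erd\H{o}s on set mappings \cite{BE}. We prove everything we need from these sources.

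\paragraph{Standard facts.}
Besides elementary field theory and the completion of a valued field, we use three textbook facts.
\begin{enumerate}
\item[(F1)] \emph{Gauss's lemma.} Let $T$ be algebraically independent over $\Q$ and let $p$ be a prime. The function assigning to a polynomial in $\Q[T]$ the least $p$-adic valuation of its coefficients extends to a valuation on $\Q(T)$, the \emph{$p$-adic Gauss valuation}. Its value group is $\Z$ and its residue field is $\F_p(T)$.
\item[(F2)] Any two norms on a finite-dimensional vector space over the $2$-adic field $\Q_2$ are equivalent \cite[Ch.~XII, \S2]{L}.
\item[(F3)] \emph{Pontryagin's criterion.} A torsion-free abelian group is $\aleph_1$-free if all its subgroups of finite rank are free \cite[Theorem 19.1]{F}.
\end{enumerate}

\section{The construction}

Let $X$ be a set of $\lambda$ indeterminates and put $F=\Q(X)$. Let $(L,v_2)$ be the completion of $F$ for the $2$-adic Gauss valuation, and let $\cO=\{z\in L:v_2(z)\ge0\}$. The field $L$ contains $\Q_2$, and it has value group $\Z$ and residue field $\cO/2\cO=\F_2(X)$. Each element of $L$ is the limit of a sequence in $F$, so $|L|=\lambda^{\aleph_0}=\lambda$. We can therefore fix an injection
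\[
x\colon\{\text{nonempty finite sequences of elements of }L\}\longrightarrow X .
\]

Let $I$ be the set of all sequences $\eta=(\eta_0,\eta_1,\dots)$ with $\eta_0\in F$ and $\eta_n\in\cO$ for $n\ge1$. For $\eta\in I$ write $x_{\eta,n}=x(\eta_0,\dots,\eta_n)$, and define two elements of $L$:
\[
u_\eta=\sum_{n\ge0}2^n x_{\eta,n},
\qquad
w_\eta=\sum_{n\ge0}2^n\eta_{n+1}.
\]
We think of $\eta_{n+1}$ as a guess for the image of $x_{\eta,n}$ under an endomorphism, so that $w_\eta$ is a guess for the image of $u_\eta$.

\begin{lemma}\label{indep}
The indeterminates in $X$ together with the elements $u_\eta$ $(\eta\in I)$ form an algebraically independent family over $\Q_2$.
\end{lemma}

\begin{proof}
Let $X_0\subseteq X$ and $I_0\subseteq I$ be finite. Choose $n$ so large that the indeterminates $x_{\eta,n}$ $(\eta\in I_0)$ are distinct and lie outside $X_0$. Since $x$ is injective, they also lie outside
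\[
X_1=X_0\cup\{x_{\eta,m}:\eta\in I_0,\ m<n\}.
\]
The tail $t_\eta=\sum_{m\ge n}2^{m-n}x_{\eta,m}$ is congruent to $x_{\eta,n}$ modulo $2\cO$. So the elements of $X_1$ and the $t_\eta$ $(\eta\in I_0)$ reduce to distinct indeterminates of $\F_2(X)$. A nontrivial polynomial relation among them over $\Q_2$ could be scaled to have coefficients in $\Z_2$, not all even, and would then reduce to a nontrivial relation among these indeterminates. Hence they are algebraically independent over $\Q_2$. Since $u_\eta\in2^nt_\eta+\Z[X_1]$, the same holds with $u_\eta$ in place of $t_\eta$.
\end{proof}

As $\Q_2$ is uncountable, we can choose a family of elements $\alpha_j,\beta_j\in\Q_2$ $(j\in\N)$ that is algebraically independent over $\Q$. Put
\[
M=F(u_\eta,\alpha_j,\beta_j:\eta\in I,\ j\in\N)\subseteq L .
\]
For each $\eta\in I$ with $w_\eta\in M$, fix finite sets $J_\eta\subseteq I\setminus\{\eta\}$ and $N_\eta\subseteq\N$ such that
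\begin{equation}\label{finite}
w_\eta\in F(u_\eta)(u_\nu,\alpha_j,\beta_j:\nu\in J_\eta,\ j\in N_\eta).
\end{equation}
If $w_\eta\notin M$, put $J_\eta=N_\eta=\varnothing$.

\begin{lemma}\label{colour}
There is a function $c\colon I\to\N$ such that, for every $\eta\in I$,
\begin{equation}\label{sep}
c(\eta)\notin N_\eta\cup c(J_\eta).
\end{equation}
\end{lemma}

\begin{proof}
Call $C\subseteq I$ \emph{closed} if $J_\eta\subseteq C$ for all $\eta\in C$. Consider the functions $c\colon C\to\N$ with $C$ closed that satisfy \eqref{sep} for all $\eta\in C$. By Zorn's lemma, one of them is maximal under extension.

Suppose its domain $C$ is not $I$. The sets $J_\eta$ are finite, so a point outside $C$ lies in a countable closed set $D$. List $D\setminus C$ as a finite or infinite sequence without repetitions. Give each term $\eta$ in turn a value that lies outside $N_\eta\cup c(J_\eta\cap C)$ and differs from the values of all earlier terms. Only finitely many values are excluded each time. The points of $D\setminus C$ receive pairwise distinct values, so \eqref{sep} holds throughout the closed set $C\cup D$. This contradicts maximality.
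\end{proof}

Fix such a colouring $c$, and define
\begin{equation}\label{K}
y_\eta=u_\eta+\alpha_{c(\eta)}+\beta_{c(\eta)}\,\eta_0,
\qquad
T=X\cup\{y_\eta:\eta\in I\},
\qquad
K=\Q(T)\subseteq L .
\end{equation}
Since $y_\eta-u_\eta\in\Q_2(X)$, Lemma~\ref{indep} shows that
\begin{equation}\label{T}
T\text{ is algebraically independent over }\Q_2 .
\end{equation}
Hence $T$ and all the $\alpha_j,\beta_j$ are jointly algebraically independent over $\Q$. Together with \eqref{K}, this gives
\begin{equation}\label{M}
M=K(\alpha_j,\beta_j:j\in\N),\text{ with the }\alpha_j,\beta_j\text{ algebraically independent over }K .
\end{equation}

For each odd prime $p$, let $v_p$ be the $p$-adic Gauss valuation of $K=\Q(T)$ with respect to $T$. For $p=2$ we keep the valuation $v_2$ inherited from $L$. Our ring is
\begin{equation}\label{R}
R=\{z\in K: v_p(z)\ge0\text{ for every prime }p\}.
\end{equation}
Since $X\subseteq R\subseteq L$, it is a domain of characteristic $0$ and cardinality $\lambda$.

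\section{Proof of Theorem \ref{B}}

\subsection*{(a) Pure elements and units}

Each $v_p$ is integer-valued on $K^\times$ and extends the $p$-adic valuation of $\Q$. A given $z\in K^\times$ is a quotient of two polynomials in $T$, so $v_p(z)=0$ for all but finitely many $p$. Put $q=\prod_p p^{v_p(z)}\in\Q$. Then $v_p(z/q)=0$ for every $p$, so
\begin{equation}\label{unit}
z=q\varepsilon\quad\text{with }\varepsilon\text{ a unit of }R .
\end{equation}
In particular $K=\Q R$. If $z\in R$, then $q$ is a positive integer. If moreover $z$ is pure, then $q=1$ and $z$ is a unit. Conversely, a unit has valuation $0$ at every prime, so it is pure.

\subsection*{(b) $\aleph_1$-freeness}

By (F3) it suffices to show that each subgroup $H\subseteq R$ of finite rank is free. Let $0\ne d\in\Q[T]$ be a common denominator for a $\Q$-basis of $\Q H$. By \eqref{unit} we may scale $d$ so that $d\in R$. Replacing $H$ by the isomorphic group $dH$, we may assume that
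\[
H\subseteq R\cap(\Q m_1+\dots+\Q m_r)
\]
for distinct monomials $m_1,\dots,m_r$ in $T$.

By \eqref{T}, the $m_i$ are linearly independent over $\Q_2$. On their $\Q_2$-span, (F2) says that the norm $2^{-v_2(z)}$ is equivalent to the maximum norm of the coordinates. So there is an integer $e$ such that every $z=\sum q_im_i\in H$ satisfies $v_2(q_i)\ge-e$ for all $i$. For odd $p$ we have $v_p(q_i)\ge v_p(z)\ge0$, by the definition of the Gauss valuation. Therefore
\[
H\subseteq2^{-e}(\Z m_1\oplus\dots\oplus\Z m_r),
\]
and $H$ is free.

\subsection*{(c) Endomorphisms}

Let $\varphi$ be an endomorphism of $R^+$, and extend it $\Q$-linearly to $K=\Q R$. For $z=q\varepsilon$ as in \eqref{unit}, we have $\varphi(\varepsilon)\in R$, so
\[
v_2(\varphi(z))=v_2(q)+v_2(\varphi(\varepsilon))\ge v_2(q)=v_2(z).
\]
Since $K\supseteq F$ is dense in $L$, the map $\varphi$ extends to a continuous additive map $L\to L$. By continuity this extension is $\Q_2$-linear.

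Fix $a\in F$. We show that $\varphi(a)=a\varphi(1)$. Define a sequence $\eta$ recursively by
\begin{equation}\label{guess}
\eta_0=a,\qquad \eta_{n+1}=\varphi\bigl(x(\eta_0,\dots,\eta_n)\bigr).
\end{equation}
Then $\eta\in I$, because $\varphi(X)\subseteq R\subseteq\cO$. By continuity, $\varphi(u_\eta)=w_\eta$. Put $k=c(\eta)$. Applying $\varphi$ to the definition of $y_\eta$ gives
\begin{equation}\label{key}
\varphi(y_\eta)=w_\eta+\alpha_k\,\varphi(1)+\beta_k\,\varphi(a).
\end{equation}
The elements $\varphi(y_\eta)$, $\varphi(1)$ and $\varphi(a)$ lie in $K$. Hence $w_\eta\in M$, and \eqref{finite} applies.

By \eqref{M}, there is an automorphism $\sigma$ of the field $M$ that fixes $K$ pointwise, fixes $\alpha_j$ and $\beta_j$ for $j\ne k$, and satisfies
\[
\sigma(\alpha_k)=\alpha_k-a,\qquad \sigma(\beta_k)=\beta_k+1 .
\]
It fixes $F\subseteq K$ pointwise, and it fixes all the generators listed in \eqref{finite}:
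\begin{itemize}
\item it fixes $u_\eta=y_\eta-(\alpha_k+\beta_ka)$, because $(\alpha_k-a)+(\beta_k+1)a=\alpha_k+\beta_ka$;
\item it fixes $u_\nu=y_\nu-\alpha_{c(\nu)}-\beta_{c(\nu)}\nu_0$ for $\nu\in J_\eta$, because $c(\nu)\ne k$ by \eqref{sep};
\item it fixes $\alpha_j$ and $\beta_j$ for $j\in N_\eta$, because $k\notin N_\eta$ by \eqref{sep}.
\end{itemize}
Thus $\sigma(w_\eta)=w_\eta$. Applying $\sigma$ to \eqref{key} and subtracting \eqref{key}, we obtain
\[
0=-a\,\varphi(1)+\varphi(a).
\]
This holds for every $a\in F$, and $F$ is dense in $L$. So $\varphi$ is multiplication by $\varphi(1)\in R$. This proves Theorem~\ref{B}, and with it Theorem~\ref{A}. \qed

\begin{thebibliography}{99}

\bibitem{BE} N.~G. de Bruijn and P. Erd\H{o}s, A colour problem for infinite graphs and a problem in the theory of relations, \emph{Indag. Math.} 13 (1951).

\bibitem{C} A.~L.~S. Corner, Every countable reduced torsion-free ring is an endomorphism ring, \emph{Proc. London Math. Soc.} (3) 13 (1963), 687--710.

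\bibitem{CG} A.~L.~S. Corner and R. G\"obel, Prescribing endomorphism algebras, a unified treatment, \emph{Proc. London Math. Soc.} (3) 50 (1985), 447--479.

\bibitem{DMV} M. Dugas, A. Mader and C. Vinsonhaler, Large E-rings exist, \emph{J. Algebra} 108 (1987), 88--101.

\bibitem{F} L. Fuchs, \emph{Infinite Abelian Groups}, Vol.~I, Academic Press, 1970.

\bibitem{GH1} R. G\"obel and D. Herden, Constructing sharply transitive $R$-modules of rank $\le2^{\aleph_0}$, \emph{J. Group Theory} 10 (2007).

\bibitem{GH2} R. G\"obel and D. Herden, $E(R)$-algebras that are sharply transitive modules, \emph{J. Algebra} 311 (2007).

\bibitem{GH3} R. G\"obel and D. Herden, The existence of large $E(R)$-algebras that are sharply transitive modules, \emph{Comm. Algebra} 36 (2008).

\bibitem{GS} R. G\"obel and S. Shelah, Uniquely transitive torsion-free abelian groups, in \emph{Rings, Modules, Algebras, and Abelian Groups}, Lecture Notes in Pure and Appl. Math. 236, Marcel Dekker, 2004, 271--290; arXiv:math/0404259.

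\bibitem{GSS} R. G\"obel, S. Shelah and L. Str\"ungmann, Almost-free E-rings of cardinality $\aleph_1$, arXiv:math/0112214.

\bibitem{GT} R. G\"obel and J. Trlifaj, \emph{Approximations and Endomorphism Algebras of Modules}, de Gruyter, 2006; second edition, 2012.

\bibitem{H} D. Herden, \emph{Uniquely transitive $R$-modules}, doctoral thesis, Universit\"at Duisburg-Essen, 2005.

\bibitem{L} S. Lang, \emph{Algebra}, revised third edition, Springer, 2002.

\bibitem{Sh} S. Shelah, Black Boxes, arXiv:0812.0656.

\end{thebibliography}

\end{document}
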